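\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Optimal maximal inequalities]{Optimal maximal inequalities on Triebel-Lizorkin spaces for $p=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park proved an $\dot F_\infty^{s,q}$-version of the Fefferman-Stein inequality, in which averages over large cubes are damped by a power of the side length. We find the best constant in this inequality, up to equivalence, for all exponents and for an arbitrary damping. For dilation invariant dampings the answer is a single summability condition, and we also solve the corresponding problem for every $p$ and for all Triebel-Lizorkin-type spaces.
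\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\subsection{Motivation}

The theory of the Triebel-Lizorkin spaces $\dot F_p^{s,q}(\R^d)$, $p<\infty$, rests on the maximal inequalities of Fefferman and Stein \cite{FS} and of Peetre \cite{Pe}. The spaces $\dot F_\infty^{s,q}$, among which is $BMO=\dot F_\infty^{0,2}$, are defined by a Carleson condition, and the Hardy-Littlewood maximal operator does not preserve that condition. Park \cite{P1} found a substitute, in which large cubes are penalized by a negative power of their side length. The purpose of this paper is to determine exactly which penalties are sufficient.

\subsection{Maximal inequalities}

Cubes are half-open, with sides parallel to the axes, and $l(Q)$ is the side length of $Q$. We write $\D_k$ for the set of dyadic cubes of side length $2^{-k}$, and
\[
\av{f}{r,E}:=\Big(\frac1{|E|}\int_E|f|^r\Big)^{1/r},
\]
with the essential supremum if $r=\infty$. Let $\M_rf(x):=\sup_{Q\ni x}\av{f}{r,Q}$. The theorem of Fefferman and Stein states that
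\begin{equation}\label{FS}
\|\{\M_rf_k\}\|_{L^p(\ell^q)}\lesssim\|\{f_k\}\|_{L^p(\ell^q)},\qquad 0<p<\infty,\quad 0<r<\min(p,q).
\end{equation}
For $\ff=\{f_k\}_{k\in\Z}$ and $\mu\in\Z$ put
\[
\N_\mu^{p,q}[\ff]:=\sup_{P\in\D_\mu}\Big(\frac1{|P|}\int_P\big\|\{f_k(x)\}_{k\ge\mu}\big\|_{\ell^q}^p\,dx\Big)^{1/p},\qquad \N_\mu^q:=\N_\mu^{q,q}.
\]
The Carleson norm $\sup_\mu\N^q_\mu$ is the one that defines $\dot F_\infty^{s,q}$. We fix $A>0$ and call $\ff$ \emph{band-limited} if each $f_k$ is a tempered distribution whose Fourier transform is supported in $\{|\xi|\le A2^{k+1}\}$.

\begin{definition}
Let $j_k(Q)$ be the least integer $j\ge0$ with $l(Q)\le2^{j-k}$. A \emph{damping} is any family $\omega$ of numbers $\omega_k(Q)\ge0$, indexed by $k\in\Z$ and all cubes $Q$, such that $\omega_k(Q)=1$ when $j_k(Q)=0$. For $0<r\le\infty$ let
\[
\M_r^{k,\omega}f(x):=\sup_{Q\ni x}\omega_k(Q)\av{f}{r,Q},\qquad \bM_r^\omega\ff:=\{\M_r^{k,\omega}f_k\}_{k\in\Z}.
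\]
A nonnegative sequence $w=\{w_j\}_{j\ge0}$ with $w_0=1$ defines the damping $\omega_k(Q)=w_{j_k(Q)}$. We denote this damping by $w$ as well, and put $w_j^*:=\sup_{i\ge j}w_i$.
\end{definition}

The level sets of $\M_r^{k,\omega}f$ are unions of cubes, hence Lebesgue measurable. For $w_j=2^{-j\epsilon}$ and $r<\infty$ the operator is equivalent to Park's operator $\M_r^{k,\epsilon}$. For $w_j=2^{-j\sigma}$ and $r=\infty$ it is equivalent, on continuous functions, to Peetre's maximal function $\sup_y(1+2^k|y|)^{-\sigma}|f(x-y)|$.

We study the inequality
\begin{equation}\label{main}
\N_\mu^q[\bM_r^\omega\ff]\le C\,\N_\mu^q[\ff]\qquad\text{for all band-limited }\ff,
\end{equation}
and its Carleson form
\begin{equation}\label{carl}
\sup_\mu\N_\mu^q[\bM_r^\omega\ff]\le C\sup_\mu\N_\mu^q[\ff]\qquad\text{for all band-limited }\ff.
\end{equation}
The main theorem of \cite{P1} is \eqref{main} for $0<r<q<\infty$ and $w_j=2^{-j\epsilon}$, $\epsilon>0$. That paper also shows that \eqref{carl} fails without damping, and that \eqref{main} holds for Peetre's maximal function exactly when $\sigma>d/q$. Park later treated an $L^r$-version of Peetre's function \cite{P2}, which covers the powers $\epsilon>d(1/q-1/r)_+$ for all $r$, and shifted versions of it \cite{P4}. All these results assume power decay.

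In what follows the ``best constant'' is $\infty$ if the inequality fails. Implicit constants may depend on $d$, $A$ and the exponents, but never on $\mu$ or on the damping. We put
\[
\beta:=\Big(\frac1q-\frac1r\Big)_+,\qquad \K_{q,r}(w):=\big\|\{2^{jd\beta}w_j^*\}_{j\ge0}\big\|_{\ell^q}.
\]

\begin{theorem}\label{thm1}
Let $0<q<\infty$, $0<r\le\infty$, $\mu\in\Z$, and $\omega=w$. Then the best constants in \eqref{main} and in \eqref{carl} are both comparable to $\K_{q,r}(w)$. If $r<q$, the same is true with arbitrary measurable functions $f_k$ in place of band-limited ones.
\end{theorem}

Thus for $r\le q$ the exact condition is $\sum_j(w_j^*)^q<\infty$. The condition $w\in\ell^q$ is not enough: take $w_{2^i}=2^{-i/q}$, and $w_j=0$ for all other $j\ge1$. The following corollary is immediate.

\begin{corollary}
Let $0<q<\infty$, $0<r\le\infty$, and $w_j=2^{-j\epsilon}(1+j)^{-\kappa}$. Each of \eqref{main} and \eqref{carl} holds if and only if either $\epsilon>d\beta$, or $\epsilon=d\beta$ and $\kappa>1/q$. If $\kappa=0$ and $0<\epsilon-d\beta\le1$, the best constants are comparable to $(\epsilon-d\beta)^{-1/q}$.
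\end{corollary}

\begin{remark}
For $r\ge q$ the condition on the Fourier supports cannot be removed. Let $\mu=0$, let $f_0$ be the characteristic function of $[0,2^{-N})^d$, and let $f_k=0$ for $k\ne0$. Then $\M_r^{0,w}f_0\ge2^{-jd/q}$ on $[0,2^{j-N})^d$ for $0\le j\le N$, which forces $C\gtrsim N^{1/q}$.
\end{remark}

Next we drop all structure from the damping, which may now depend on $k$ and on the size and position of $Q$ in any way. After a dilation we may take $\mu=0$. Let $\gamma:=1-q\beta=\min(1,q/r)$ and
\[
\omega_{k,j}(x):=\sup\{\omega_k(Q):x\in Q,\ j_k(Q)=j\}.
\]
Small cubes are governed by
\[
\mathcal L(\omega):=\sup_{x\in\R^d,\,k\ge0}\big\|\{2^{jd\beta}\omega_{k,j}(x)\}_{0\le j\le k}\big\|_{\ell^u},\qquad
u:=\begin{cases}\infty,&r<q,\\ q,&r\ge q.\end{cases}
\]
Large cubes are governed by $\mathcal T(\omega):=\sup_x\inf(\|a\|_{\ell^q}+\|b\|_{\ell^q})$, where the infimum is over the nonnegative sequences $a,b$ such that
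\begin{equation}\label{ab}
2^{kd\beta}\omega_{k,k+n}(x)\le a_k+a_k^{1-\gamma}b_n^{\gamma}+2^{-nd\beta}b_n\qquad(k\ge0,\ n\ge1).
\end{equation}
Here $0^0=1$. For $r\le q$, \eqref{ab} is simply $\omega_{k,k+n}(x)\le a_k+2b_n$.

\begin{theorem}\label{thm2}
Let $0<q<\infty$, $0<r\le\infty$, and let $\omega$ be any damping. The best constant in \eqref{main} with $\mu=0$ is comparable to $\mathcal L(\omega)+\mathcal T(\omega)$. If $r<q$, the same is true for arbitrary measurable functions $f_k$.
\end{theorem}

Finally we let $p$ vary. For $\tau\ge0$ put
\[
\CC^{p,q}_\tau[\ff]:=\sup_{\mu\in\Z}2^{-\mu d(1/p-\tau)}\N^{p,q}_\mu[\ff].
\]
For $\tau=0$ this is equivalent to the $L^p(\ell^q)$ quasi-norm, and for $p=q$, $\tau=1/q$ it is the Carleson norm. With $m:=\min(p,q)$, define
\[
\G_{p,q,r}(w):=\begin{cases}
\|w\|_{\ell^\infty},& r<m,\\[2pt]
\displaystyle\sup_{\|a\|_{\ell^q}\le1}\Big(\sum_{n\ge0}\big\|\{a_kw_{k+n}\}_{k\ge0}\big\|_{\ell^q}^p\Big)^{1/p},& r=p<q,\\[2pt]
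\big\|\{2^{jd(1/m-1/r)}w_j\}_{j\ge0}\big\|_{\ell^m},&\text{otherwise.}
\end{cases}
\]
In the middle case $\|w\|_{\ell^p}\le\G_{p,q,r}(w)\le\|w^*\|_{\ell^p}$. So for nonincreasing $w$ the last formula is valid for all $r\ge m$.

\begin{theorem}\label{thm3}
Let $0<p<\infty$ and $0<q,r\le\infty$.
\begin{enumerate}
\item The best constant in $\N^{p,q}_\mu[\bM_r^w\ff]\le C\N^{p,q}_\mu[\ff]$, for band-limited $\ff$, is comparable to $\G_{p,q,r}(w)+\|w^*\|_{\ell^q}$.
\item The best constant in $\CC^{p,q}_\tau[\bM_r^w\ff]\le C\CC^{p,q}_\tau[\ff]$, for band-limited $\ff$, is comparable to
\[
\G_{p,q,r}(w)\ \text{ if }0\le\tau<\tfrac1p,\qquad \K_{q,r}(w)\ \text{ if }\tau=\tfrac1p,\qquad \|w\|_{\ell^\infty}\ \text{ if }\tau>\tfrac1p.
\]
\end{enumerate}
If $r<\min(p,q)$, then (1), and (2) with $\tau\le1/p$, remain true for arbitrary measurable functions $f_k$.
\end{theorem}

Theorem \ref{thm1} is the case $p=q$, $\tau=1/q$ of Theorem \ref{thm3}. Indeed, $(w_j^*)^m\le\sum_{i\ge j}w_i^m$ gives
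\begin{equation}\label{star}
\|\{2^{j\delta}w_j^*\}\|_{\ell^m}\lesssim_\delta\|\{2^{j\delta}w_j\}\|_{\ell^m}\qquad(\delta>0),
\end{equation}
and hence $\G_{q,q,r}(w)+\|w^*\|_{\ell^q}\approx\K_{q,r}(w)$.

Several ingredients come from earlier work. The splitting into small and large cubes is the usual one for Morrey spaces \cite{TX,AGNS}. The passage to step functions and the atomic decomposition are due to Frazier and Jawerth \cite{FJ}; see \cite{P3} for band-limited sequences. The use of atoms for $p<q$ and of duality for $p\geq q$ is familiar from change of aperture in tent spaces, where Auscher \cite{Au} found the sharp powers. Christ and Seeger \cite{CS} proved that $\sigma>d/q$ is necessary for Peetre's inequality in $L^p(\ell^q)$, and Example 4 below is a variant of their constructions. For $r\le q$, condition \eqref{ab} is modelled on Egerv\'ary's duality theorem for weighted matchings \cite{Eg}. The doubling rule in Section \ref{sec:tail} is a standard device for approximating such matchings; see \cite{FK}.

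We do not treat general dampings $\omega$ when $p\ne q$. For general $\omega$, the Carleson form \eqref{carl} is characterized here only when $r<q$; see Remark \ref{rem:carl}.

Section \ref{sec:app} contains applications to function spaces. The upper bounds in Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{sec:proof}, and the examples that give the lower bounds are constructed in Section \ref{sec:ex}.

\section{\textbf{Applications in $\dot F_\infty^{s,q}$ and $\dot F^{s,\tau}_{p,q}$}}\label{sec:app}

Let $\phi$ be a Schwartz function with $\widehat\phi$ supported in $\{1/2\le|\xi|\le2\}$ and $\sum_k\widehat\phi(2^{-k}\xi)=1$ for $\xi\ne0$. Put $\phi_k:=2^{kd}\phi(2^k\cdot)$ and $\Pi_kf:=\phi_k*f$. The Triebel-Lizorkin-type space $\dot F^{s,\tau}_{p,q}$ of Yang and Yuan \cite{YY1} consists of the tempered distributions, modulo polynomials, for which
\[
\|f\|_{\dot F^{s,\tau}_{p,q}}:=\CC_\tau^{p,q}[\{2^{ks}\Pi_kf\}]<\infty.
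\]
It equals $\dot F_p^{s,q}$ for $\tau=0$, and $\dot F_\infty^{s,q}$ for $p=q$, $\tau=1/q$. Its characterization by Peetre's maximal function with a sufficiently large power is known \cite{YY2}. The sequences $\{2^{ks}\Pi_kf\}$ are special, but they need the same damping as general band-limited sequences.

\begin{theorem}\label{thm4}
Let $s\in\R$, and let $p,q,r,\tau$ be as in Theorem \ref{thm3}. Then
\begin{equation}\label{equiv}
\CC_\tau^{p,q}[\{2^{ks}\M_r^{k,w}\Pi_kf\}]\approx_w\|f\|_{\dot F^{s,\tau}_{p,q}}\qquad\text{for all }f
\end{equation}
if and only if the corresponding quantity in Theorem \ref{thm3}(2) is finite. In particular, $\M_r^{k,w}$ characterizes $\dot F_\infty^{s,q}$, $0<q<\infty$, if and only if $\K_{q,r}(w)<\infty$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{thm3} and $|\Pi_kf|\le\M_r^{k,w}\Pi_kf$.

Conversely, assume \eqref{equiv}. We use the notation of Section \ref{sec:step}, where it is shown that it suffices to bound $\bM_r^w$ on finite step sequences $g_k=\sum_{I\in\D_k}c_I\chi_I$. By the quasi-triangle inequality we may assume that $g_k=0$ unless $k$ lies in a fixed residue class modulo $3$.

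Choose $\xi_0$ with $\widehat\phi(\xi_0)\ne0$. Choose a Schwartz function $\eta\ge\chi_{[0,1]^d}$ whose Fourier support is so close to the origin that $\widehat\phi\neq0$ on $\xi_0+\operatorname{supp}\widehat\eta$. Define $\widehat\zeta:=\widehat\eta(\cdot-\xi_0)/\widehat\phi$ and
\[
f(x):=\sum_k2^{-ks}\sum_{I\in\D_k}c_Ie^{2\pi i2^k\langle x_I,\xi_0\rangle}\zeta(2^k(x-x_I)).
\]
For $k$ in the residue class we have
\[
2^{ks}|\Pi_kf|=g_k^\eta\ge g_k,\qquad 2^{ks}|\Pi_{k\pm1}f|\le g_k^{\phi_{\pm1}*\zeta}.
\]
Shifting the index of a sequence by $\pm1$ is bounded for $\CC_\tau^{p,q}$. So Lemma \ref{lem:step} gives $\|f\|_{\dot F^{s,\tau}_{p,q}}\lesssim\CC_\tau^{p,q}[\bg]$, and \eqref{equiv} yields $\CC_\tau^{p,q}[\bM_r^w\bg]\lesssim_w\CC_\tau^{p,q}[\bg]$.
\end{proof}

\begin{corollary}
Let $\Phi:[0,\infty)\to(0,1]$ be nonincreasing, and replace $\Pi_kf(x)$ by $\sup_y\Phi(2^k|y|)|\Pi_kf(x-y)|$ in the definitions above. This gives an equivalent quasi-norm on $\dot F_\infty^{s,q}$, $q<\infty$, if and only if $\Phi(|\cdot|)\in L^q(\R^d)$. It gives an equivalent quasi-norm on $\dot F^{s,\tau}_{p,q}$, $0\le\tau<1/p$, if and only if $\Phi(|\cdot|)\in L^{\min(p,q)}(\R^d)$.
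\end{corollary}

\begin{proof}
The supremum is at most $\M_\infty^{k,w}\Pi_kf(x)$ with $w_j=\Phi(2^{j-1})$, $j\ge1$. It is at least $\Phi(\sqrt d)\M_\infty^{k,w}\Pi_kf(x)$ with $w_j=\Phi(\sqrt d\,2^j)/\Phi(\sqrt d)$. For both sequences, $\sum_j2^{jd}w_j^t<\infty$ is equivalent to $\Phi(|\cdot|)\in L^t$. Now apply Theorem \ref{thm4}.
\end{proof}

\section{\textbf{Proof of the upper bounds}}\label{sec:proof}

We omit the superscripts $p,q$ when they are fixed, and we write $\G=\G_{p,q,r}(w)$. Note that $\|w\|_{\ell^\infty}\le\G$. For a dyadic cube $J$, let $x_J$ be its lower left corner, $J^{(n)}$ its $n$-th dyadic ancestor, and $3J$ its concentric triple. Let $I_k(x)$ be the cube of $\D_k$ that contains $x$. We often use the fact that a cube $Q$ which meets $J$ and has $l(Q)\le l(J)$ is contained in $3J$.

\subsection{Localization}

Let $x\in P\in\D_\mu$ and $k\ge\mu$. A cube $Q\ni x$ with $l(Q)\le2^{-\mu}$ lies in $3P$. Any other cube $Q\ni x$ has $j_k(Q)=k-\mu+n$ for some $n\ge1$. Then it lies in $3P^{(n)}$, and $|3P^{(n)}|\le6^d|Q|$. Hence
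\begin{equation}\label{split}
\M_r^{k,\omega}f(x)\lesssim\sup_{\substack{Q\ni x\\ l(Q)\le2^{-\mu}}}\omega_k(Q)\av{f\chi_{3P}}{r,Q}+\sup_{n\ge1}\omega_{k,k-\mu+n}(x)\av{f}{r,3P^{(n)}}.
\end{equation}
We call the two terms the \emph{local term} and the \emph{tail}.

\begin{lemma}\label{lem:loc}
Let $r\le m$, and let the $f_k$ be measurable. Suppose that $\|\bM_r^w\mathbf u\|_{L^p(\ell^q)}\le\Gamma\|\mathbf u\|_{L^p(\ell^q)}$ for each of the sequences $\mathbf u=\{f_k\chi_{3P}\}_{k\ge\mu}$, $P\in\D_\mu$. Then
\begin{equation}\label{loc}
\N_\mu[\bM_r^w\ff]\lesssim\Gamma\N_\mu[\ff]+\big\|\{w_n^*\min(\N_\mu[\ff],\N_{\mu-n}[\ff])\}_{n\ge1}\big\|_{\ell^q}.
\end{equation}
In particular, if $r<m$, then for all measurable $f_k$
\begin{equation}\label{easy}
\N_\mu[\bM_r^w\ff]\lesssim\|w^*\|_{\ell^q}\N_\mu[\ff].
\end{equation}
\end{lemma}

\begin{proof}
By hypothesis the local terms contribute at most $3^{d/p}\Gamma\N_\mu[\ff]$. For the tails we use $w_{k-\mu+n}\le w_n^*$, and replace the supremum in $n$ by an $\ell^q$ norm. By Minkowski's inequality ($r\le q$) and H\"older's inequality ($r\le p$),
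\[
\big\|\{\av{f_k}{r,3P^{(n)}}\}_{k\ge\mu}\big\|_{\ell^q}\le\big\langle\|\{f_k\}_{k\ge\mu}\|_{\ell^q}\big\rangle_{p,3P^{(n)}}\le\min(\N_\mu[\ff],\N_{\mu-n}[\ff]).
\]
The last step holds because $3P^{(n)}$ is a union of cubes of $\D_{\mu-n}$, and so also of cubes of $\D_\mu$. This proves \eqref{loc}. If $r<m$, then \eqref{FS} allows us to take $\Gamma\approx\|w\|_{\ell^\infty}=w_0^*$.
\end{proof}

\subsection{Reduction to step functions}\label{sec:step}

A \emph{step sequence} is a sequence $\bg$ of functions $g_k=\sum_{I\in\D_k}c_I\chi_I$ with $c_I\ge0$. It is \emph{finite} if only finitely many $c_I$ are nonzero. For a Schwartz function $\zeta$, and for a band-limited $\ff$, put
\[
g_k^\zeta(x):=\sum_{I\in\D_k}c_I|\zeta(2^k(x-x_I))|,\qquad f_k^\sharp:=\sum_{I\in\D_k}\big(\sup_I|f_k|\big)\chi_I.
\]

\begin{lemma}\label{lem:step}
For every $\mu$ we have $\N_\mu[\ff^\sharp]\lesssim\N_\mu[\ff]$ and $\N_\mu[\bg^\zeta]\lesssim_\zeta\N_\mu[\bg]$.
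\end{lemma}

\begin{proof}
Fix $0<t<\min(1,m)$ and $v_j:=2^{-j}$. A decomposition into annuli gives
\[
\Lambda_kh(x):=\int\frac{2^{kd}|h(z)|^t}{(1+2^k|x-z|)^{d+2}}\,dz\lesssim\big(\M_t^{k,v}h(x)\big)^t.
\]
Since $t<1$, we have $(g_k^\zeta)^t\le\sum_Ic_I^t|\zeta(2^k(\cdot-x_I))|^t\lesssim\Lambda_kg_k$.

Next let $\psi$ be a Schwartz function with $\psi(0)=1$ and compact Fourier support. The function $h=f_k\,\psi(2^k(\cdot-y))$ is a Schwartz function with Fourier support in a ball of radius $\lesssim2^k$. Nikol'skii's inequality \cite[1.3.2]{Tr} states that for such functions $\|h\|_\infty^t\lesssim2^{kd}\|h\|_t^t$. Thus $|f_k(y)|^t\lesssim\Lambda_kf_k(y)$. As $\Lambda_kf_k$ is constant on each $I\in\D_k$ up to a bounded factor, we get $(f_k^\sharp)^t\lesssim\Lambda_kf_k$.

Both claims now follow from \eqref{easy}, applied with $t$ and $v$.
\end{proof}

Consider any of the inequalities in Theorems \ref{thm2} and \ref{thm3}. We claim that its best constants for band-limited sequences, for step sequences, and for finite step sequences are comparable. The last two are equal by monotone convergence. Since $|f_k|\le f_k^\sharp$, Lemma \ref{lem:step} shows that the inequality for step sequences implies the one for band-limited sequences. Conversely, choose a Schwartz function $\eta\ge\chi_{[0,1]^d}$ with Fourier support in $\{|\xi|\le A\}$. For instance, take $\eta=2|\psi(\delta\,\cdot)|^2$ with small $\delta$. If $\bg$ is a finite step sequence, then $\bg^\eta$ is band-limited and $g_k\le g_k^\eta$. Lemma \ref{lem:step} gives the other implication.

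From now on we work with step sequences. If $E$ is a union of $N$ cubes of $\D_k$, then $\ell^t\subset\ell^r$ gives
\begin{equation}\label{rev}
\av{g_k}{r,E}\le N^{1/t-1/r}\av{g_k}{t,E}\qquad(t\le r).
\end{equation}
We also have
\begin{equation}\label{T}
\M_r^{k,w}g_k(x)\lesssim T_kg_k(x):=\sup_{j\ge0}w_j\av{g_k}{r,3I_{k-j}(x)}.
\end{equation}
For cubes with $j_k(Q)=0$ this uses $\sup_{3I_k(x)}g_k\lesssim\av{g_k}{r,3I_k(x)}$. Finally we recall from \cite[Corollary 5.7]{FJ} that every step sequence satisfies
\begin{equation}\label{FJ}
\sup_\mu\N_\mu^{p,q}[\bg]\approx\sup_\mu\N_\mu^{q}[\bg]\qquad(0<p,q<\infty).
\end{equation}

\subsection{The estimate in $L^p(\ell^q)$}

\begin{lemma}\label{lem:glob}
Let $0<p<\infty$ and $0<q,r\le\infty$. Every step sequence satisfies $\|\bM_r^w\bg\|_{L^p(\ell^q)}\lesssim\G\|\bg\|_{L^p(\ell^q)}$.
\end{lemma}

\begin{proof}
For $r<m$ this is \eqref{FS}. Two cases remain.

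\emph{Case 1: $q\le p$ and $r\ge q$.} By \eqref{T} and \eqref{rev},
\[
\big(\M_r^{k,w}g_k(x)\big)^q\lesssim\sum_{j\ge0}2^{jd(1-q/r)}w_j^q\av{g_k^q}{1,3I_{k-j}(x)}.
\]
For $h,F\ge0$ and $n\in\Z$,
\[
\int h(x)\av{F}{1,3I_n(x)}\,dx\le\sum_{I\in\D_n}\av{h}{1,3I}\int_{3I}F\le3^d\int F\,\M_1h.
\]
Therefore $\int h\sum_k(\M_r^{k,w}g_k)^q\lesssim\G^q\int\M_1h\sum_kg_k^q$. Since $\M_1$ is bounded on $L^{(p/q)'}$, the claim follows by duality.

\emph{Case 2: $p<q$ and $r\ge p$.} Suppose first that $J\in\D_\mu$, that all $g_k$ are supported in $J$, and that $g_k=0$ for $k<\mu$. We claim that
\begin{equation}\label{atom}
\|\bM_r^w\bg\|_{L^p(\ell^q)}^p\lesssim\G^p|J|\,\big\|\{\av{g_k}{q,J}\}_k\big\|_{\ell^q}^p.
\end{equation}
By dilation and homogeneity we may assume that $\mu=0$, and that the numbers $a_k:=\|g_k\|_q$ satisfy $\|a\|_{\ell^q}=1$.

On $3J$ we use H\"older's inequality and the bound in $L^q(\ell^q)$. For $q<\infty$ that bound has already been proved, with constant $\G_{q,q,r}(w)\le\G$. For $q=\infty$ it is trivial.

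A cube that meets both $J$ and the complement of $3J$ has side length greater than $1$. So outside $3J$
\[
\M_r^{k,w}g_k\lesssim\sup_{n\ge1}w_{k+n}2^{-nd/r}\|g_k\|_r\,\chi_{3J^{(n)}}.
\]
Since $p\le q$, the complement of $3J$ contributes to the left side of \eqref{atom} at most a constant times
\[
\sum_{n\ge1}2^{nd(1-p/r)}\big\|\{w_{k+n}\|g_k\|_r\}_{k\ge0}\big\|_{\ell^q}^p.
\]
If $r=p$, then $\|g_k\|_r\le a_k$, and the sum is at most $\G^p$ by definition. If $r>p$, then $\|g_k\|_r\le2^{kd\beta}$ by \eqref{rev} or H\"older's inequality. Using $\ell^p\subset\ell^q$ we bound the sum by
\[
\sum_{k\ge0}2^{-kdp(1/p-1/\min(q,r))}\sum_{n\ge1}2^{(k+n)d(1-p/r)}w_{k+n}^p\lesssim\G^p.
\]
This proves \eqref{atom}.

Now let $\bg$ be any finite step sequence. Put $S:=\|\{g_k\}\|_{\ell^q}$ and $\Omega_\nu:=\{S>2^\nu\}$ for $\nu\in\Z$. Each cube $I$ with $c_I\ne0$ belongs to exactly one of the families
\[
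\mathcal I_\nu:=\{I:\ c_I\neq0,\ |I\cap\Omega_\nu|>|I|/2\ge|I\cap\Omega_{\nu+1}|\}.
\]
For each maximal cube $J$ of $\mathcal I_\nu$, let $\bg^{\nu,J}$ be the part of $\bg$ formed by the cubes $I\in\mathcal I_\nu$ with $I\subset J$. For fixed $\nu$ the cubes $J$ are disjoint, so $\sum_J|J|\le2|\Omega_\nu|$. If $q<\infty$, then
\[
\sum_k\|g_k^{\nu,J}\|_q^q=\sum_{I\in\mathcal I_\nu,\,I\subset J}c_I^q|I|\le2\int_{J\setminus\Omega_{\nu+1}}S^q\lesssim2^{\nu q}|J|.
\]
If $q=\infty$, then $c_I\le2^{\nu+1}$ for $I\in\mathcal I_\nu$. For each $k$ the functions $g_k^{\nu,J}$ have disjoint supports. As $p\le r$, this gives $(\M_r^{k,w}g_k)^p\le\sum_{\nu,J}(\M_r^{k,w}g_k^{\nu,J})^p$. By the triangle inequality in $\ell^{q/p}$ and \eqref{atom},
\[
\|\bM_r^w\bg\|_{L^p(\ell^q)}^p\le\sum_{\nu,J}\|\bM_r^w\bg^{\nu,J}\|_{L^p(\ell^q)}^p\lesssim\G^p\sum_\nu2^{\nu p}|\Omega_\nu|\lesssim\G^p\|S\|_p^p.\qedhere
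\]
\end{proof}

\subsection{The upper bounds in Theorem \ref{thm3}}

\emph{Part (1).} If $P\in\D_\mu$, then $\{g_k\chi_{3P}\}_{k\ge\mu}$ is again a step sequence, so Lemma \ref{lem:glob} applies to it. For $r\le m$ the bound now follows from \eqref{loc}.

Let $r>m$ and $\delta:=d(1/m-1/r)$. The local terms contribute $\lesssim\G\N_\mu[\bg]$, as before. By \eqref{rev}, $\av{g_k}{r,R}\le2^{(k-\mu)\delta}\N_\mu[\bg]$ for every $R\in\D_\mu$. The same bound then holds for $\av{g_k}{r,3P^{(n)}}$. By \eqref{star}, the tails contribute at most
\[
\|\{2^{j\delta}w_j^*\}\|_{\ell^q}\N_\mu[\bg]\lesssim\G\N_\mu[\bg].
\]
Thus for $r>m$ the constant in (1) is $\lesssim\G$.

\emph{Part (2).} Put $\lambda:=d(1/p-\tau)$ and normalize $\CC_\tau[\bg]=1$, so that $\N_\mu[\bg]\le2^{\mu\lambda}$ for all $\mu$.

Let $\lambda>0$. For $r>m$ the bound follows from what we have just proved. For $r\le m$, the last term in \eqref{loc} is at most
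\[
\|w\|_{\ell^\infty}\|\{2^{(\mu-n)\lambda}\}_{n\ge1}\|_{\ell^q}\lesssim\G\,2^{\mu\lambda}.
\]

Let $\lambda<0$, or $\lambda=0$ and $q=\infty$. Then $\|g_k\|_\infty\le\N_k[\bg]\le2^{k\lambda}$. Hence
\[
\N_\mu[\bM_r^w\bg]\le\|w\|_{\ell^\infty}\|\{2^{k\lambda}\}_{k\ge\mu}\|_{\ell^q}\lesssim\|w\|_{\ell^\infty}2^{\mu\lambda}.
\]

Let $\lambda=0$ and $q<\infty$. The functions $T_kg_k$ in \eqref{T} form a step sequence. They satisfy $T_kg_k\le\M_r^{k,w'}g_k$, where $w'_0=w'_1=1$ and $w'_{j+2}=w_j$. We apply \eqref{FJ}, then part (1) with $p=q$, then \eqref{FJ} again:
\[
\CC^{p,q}_{1/p}[\bM_r^w\bg]\lesssim\sup_\mu\N_\mu^q[\{T_kg_k\}]\lesssim\K_{q,r}(w')\sup_\mu\N_\mu^q[\bg]\lesssim\K_{q,r}(w).
\]

Finally, let $r<m$ and let the $f_k$ be merely measurable. Then (1), and (2) with $\lambda=0$, follow from \eqref{easy}. For $\lambda>0$ the argument above uses only \eqref{loc} and \eqref{FS}. \qed

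\subsection{The upper bound in Theorem \ref{thm2}}

Let $\N_0^q[\bg]\le1$ and $P\in\D_0$. We use \eqref{split}, and write $L_k$ for the local term of $g_k$.

If $r<q$, then $L_k\le\mathcal L(\omega)\M_r(g_k\chi_{3P})$, and $\M_r$ is bounded on $L^q$. If $r\ge q$, a cube $Q$ with $j_k(Q)=j$ satisfies
\[
\av{g_k}{r,Q}^q\lesssim2^{-jdq/r}\sum_{I\in\D_k,\ I\cap Q\ne\emptyset}c_I^q.
\]
If such a cube meets $I$, it lies in $3I^{(j)}$. If moreover $j\ge1$, it is longer than $I$, so it contains a vertex of $I$. Therefore, on $P$,
\[
L_k^q\lesssim\sum_{I\in\D_k,\ I\subset3P}c_I^q\sum_{y\text{ vertex of }I}\ \sum_{j=0}^k2^{-jdq/r}\omega_{k,j}(y)^q\chi_{3I^{(j)}}.
\]
In both cases $\int_PL_k^q\lesssim\mathcal L(\omega)^q\int_{3P}g_k^q$, and we sum over $k\ge0$.

For the tails put
\[
X_{k,n}:=\big(2^{-kd\beta}\av{g_k}{r,3P^{(n)}}\big)^q,\qquad Y_{k,n}:=\av{g_k}{q,3P^{(n)}}^q.
\]
Then $\sum_kY_{k,n}\le1$ for each $n$, and
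\begin{equation}\label{XY}
X_{k,n}\le Y_{k,n}^\gamma\le1,\qquad X_{k,n}\lesssim2^{nd(1-\gamma)}Y_{k,n}.
\end{equation}
For $r\le q$ this is H\"older's inequality. For $r>q$ the first bound follows from $\|g_k\|_\infty\le2^{kd/q}$, and the second from \eqref{rev}.

Fix $x\in P$, and let $a,b$ satisfy \eqref{ab} at $x$. By \eqref{XY},
\[
\big(\omega_{k,k+n}(x)\av{g_k}{r,3P^{(n)}}\big)^q\lesssim a_k^q+(a_k^q)^{1-\gamma}(b_n^qY_{k,n})^\gamma+b_n^qY_{k,n}\lesssim a_k^q+b_n^qY_{k,n}.
\]
Taking the supremum in $n$ and summing in $k$ gives at most
\[
\sum_ka_k^q+\sum_nb_n^q\sum_kY_{k,n}\le\|a\|_{\ell^q}^q+\|b\|_{\ell^q}^q.
\]
So the $\ell^q$ norm of the tails is $\lesssim\mathcal T(\omega)$ at every point of $P$. For $r<q$ we have not used that $\bg$ is a step sequence. \qed

\section{\textbf{Some examples}}\label{sec:ex}

By Section \ref{sec:step} it is enough to test the inequalities on step sequences.

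\subsection{The lower bounds in Theorem \ref{thm3}}

In part (1) we may take $\mu=0$. Let $J:=[0,1)^d$, $S_0:=J$, and $S_n:=J^{(n)}\setminus J^{(n-1)}$ for $n\ge1$. The sets $S_n$ are disjoint, and $|S_n|\ge2^{nd}/2$. Functions $g_k$ that are not specified are zero.

\emph{Example 1.} If $g_0=\chi_{J^{(j)}}$, then $\M_r^{0,w}g_0\ge w_jg_0$. So all the best constants are at least $\|w\|_{\ell^\infty}$. This settles part (2) for $\tau>1/p$, for $\tau=1/p$ with $q=\infty$, and for $\tau<1/p$ with $r<m$. From now on we assume that $w$ is bounded.

\emph{Example 2.} For $i=0,1,2,\dots$ choose $j_i\ge2i$ with $w_{j_i}\ge w_{2i}^*/2$. We inductively write $j_i=k_i+n_i$ with $k_i,n_i\ge0$, so that the $k_i$ are distinct and the $n_i$ are distinct. This is possible because there are $j_i+1>2i$ decompositions of $j_i$, and the earlier choices exclude at most $2i$ of them.

Put $g_{k_i}:=\chi_{S_{n_i}}$. Then $\|\{g_k\}\|_{\ell^q}\le1$ everywhere, so $\N_\mu[\bg]\le1$ for all $\mu$. The cube $J^{(n_i)}$ shows that $\M_r^{k_i,w}g_{k_i}\ge2^{-1/r}w_{j_i}$ on $J$. Hence
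\[
\N_0[\bM_r^w\bg]\gtrsim\|\{w_{2i}^*\}\|_{\ell^q}\gtrsim\|w^*\|_{\ell^q}.
\]
This is a lower bound in (1), and in (2) for $\tau=1/p$.

\emph{Example 3.} Let $p\le q$ and $r\ge p$. For a finitely supported $a\ge0$ put $g_k:=a_k\chi_J$, $k\ge0$. Then $\|\bg\|_{L^p(\ell^q)}=\|a\|_{\ell^q}$, and $\M_r^{k,w}g_k\ge a_kw_{k+n}2^{-nd/r}$ on $S_n$. Thus
\[
\|\chi_{J^{(N)}}\bM_r^w\bg\|_{L^p(\ell^q)}^p\ge\frac12\sum_{n=0}^N2^{nd(1-p/r)}\big\|\{a_kw_{k+n}\}_k\big\|_{\ell^q}^p.
\]
Let $N\to\infty$. If $r=p<q$, the supremum of the right side over $\|a\|_{\ell^q}\le1$ is $\G^p/2$. In the other cases the choice $a=(1,0,0,\dots)$ gives $\G^p/2$.

\emph{Example 4.} Let $q<\infty$ and $r\ge q$. Fix $N\ge1$ and put $K:=2^{Nd}$. For $k\in\{N,2N,\dots,KN\}$ and $0\le j\le N$, let $F_{k,j}$ be the set of $x\in J$ all of whose coordinates have vanishing binary digits in the places $k-N+1,\dots,k-j$. These sets increase with $j$, and $|F_{k,j}|=2^{jd}/K$. Put $g_k:=\chi_{F_{k,0}}$.

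The sets $F_{k,0}$ are independent in $J$. Hence
\[
\int_J\exp\Big(\sum_kg_k\Big)=\Big(1+\frac{e-1}{K}\Big)^K\le e^{e-1},
\]
and $\|\bg\|_{L^p(\ell^q)}\lesssim1$. If $P\in\D_\mu$ and $P\subset J$, then $|F_{k,0}\cap P|=|P|/K$ whenever $k\ge\mu+N$, and at most one of our indices $k$ lies in $[\mu,\mu+N)$. So $\sup_\mu\N_\mu^q[\bg]\le2^{1/q}$.

The set $F_{k,j}$ is a union of cubes of $\D_{k-j}$, each of which contains one cube of $\D_k$ on which $g_k=1$. With $F_{k,-1}:=\emptyset$, it follows that
\[
\M_r^{k,w}g_k\ge h_k:=\sum_{j=0}^Nw_j2^{-jd/r}\chi_{F_{k,j}\setminus F_{k,j-1}},\qquad
\sum_k\int_Jh_k^q\ge\frac12\sum_{j=0}^N2^{jd(1-q/r)}w_j^q.
\]
As $N\to\infty$, the last sum tends to $\G_{q,q,r}(w)^q$. We apply \eqref{FJ} to the step sequences $\bg$ and $\mathbf h$, and conclude that the constant in (2) for $\tau=1/p$ is $\gtrsim\G_{q,q,r}(w)$. Together with Example 2, this gives the lower bound $\K_{q,r}(w)$. For $r<q$ that bound follows from Example 2 alone.

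\emph{Conclusion.} It remains to obtain the lower bound $\G$ for $r\ge m$, in (1) and in (2) with $\tau<1/p$. Let $B<\G$. There is a finite step sequence $\bg$, supported in $J$ and with $g_k=0$ for $k<0$, such that
\[
\|\bg\|_{L^p(\ell^q)}=1,\qquad\|\chi_J\bM_r^w\bg\|_{L^p(\ell^q)}\gtrsim B.
\]
For $p\le q$ this comes from Example 3, after replacing $g_k$ by $g_{k-N}(2^N\cdot)$. For $q<p$ it comes from Example 4 and H\"older's inequality on $J$. Since $\N_0[\bg]=1$, part (1) follows.

For part (2), let $\bg^n$ be obtained by placing a translate of $\bg$ in each unit cube of $J^{(n)}$. Recall that $0<\lambda=d(1/p-\tau)\le d/p$. For $\mu>0$, the quantity $2^{-\mu\lambda}\N_\mu[\bg^n]$ is bounded independently of $n$ and $\mu$. For $\mu\le0$ it equals
\[
2^{-\mu\lambda}\min(1,2^{(n+\mu)d/p})\le2^{n\lambda}.
\]
So $\CC_\tau[\bg^n]\le2^{n\lambda}$ for large $n$. By monotonicity and translation invariance, $\N_{-n}[\bM_r^w\bg^n]\gtrsim B$. Hence $\CC_\tau[\bM_r^w\bg^n]\gtrsim2^{n\lambda}B$. This completes the proofs of Theorems \ref{thm3} and \ref{thm1}. \qed

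\subsection{The lower bound $\mathcal L(\omega)$ in Theorem \ref{thm2}}

Suppose that \eqref{main} holds for step sequences, with $\mu=0$ and $C<\infty$. Clearly $C\ge1$. For every $x$,
\begin{equation}\label{test}
\int_{3I_0(x)}\sum_{k\ge0}\big(\M_r^{k,\omega}g_k\big)^q\le3^dC^q\N_0^q[\bg]^q.
\end{equation}
Fix $x$ and $k\ge1$. For $1\le j\le k$ let $Q_j\ni x$ be any cube with $j_k(Q_j)=j$. These cubes lie in $3I_0(x)$.

The function $g_k=\chi_{3I_{k-j}(x)}$ satisfies $\M_r^{k,\omega}g_k\ge\omega_k(Q_j)$ on $Q_j$. So \eqref{test} gives $\omega_k(Q_j)\lesssim C$, which is the claim for $r<q$.

For $r\ge q$ take $g_k=\chi_{3I_k(x)}$. Since $|Q_j\cap3I_k(x)|\ge2^{-kd}$, we have $\M_r^{k,\omega}g_k\ge2^{-jd/r}\omega_k(Q_j)$ on $Q_j$. For $j$ in a fixed residue class modulo $3$, the sets $Q_j\setminus\bigcup_{i\ge1}Q_{j-3i}$ are disjoint. They have measure at least $|Q_j|/2$, because $|Q_{j-3i}|\le2^{1-3i}|Q_j|$. Hence \eqref{test} gives
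\[
\sum_{j=1}^k2^{jd(1-q/r)}\omega_k(Q_j)^q\lesssim C^q.
\]
Taking the supremum over the $Q_j$ proves $\mathcal L(\omega)\lesssim C$.

\subsection{The lower bound $\mathcal T(\omega)$ in Theorem \ref{thm2}}\label{sec:tail}

Fix $x$ and $N$. For $0\le k\le N$ and $1\le n\le N$, let $Q_{k,n}\ni x$ be any cube with $2^{n-1}<l(Q_{k,n})\le2^n$. We shall find $a,b$ with $\|a\|_{\ell^q}+\|b\|_{\ell^q}\lesssim C$ such that \eqref{ab} holds for these $k,n$, with $\omega_k(Q_{k,n})$ in place of $\omega_{k,k+n}(x)$. This is enough. Indeed, we can let $N\to\infty$ and choose the cubes so that $\omega_k(Q_{k,n})\to\omega_{k,k+n}(x)$. A coordinatewise limit of a subsequence of the pairs $(a,b)$ then satisfies \eqref{ab}, and Fatou's lemma gives $\mathcal T(\omega)\lesssim C$.

\emph{Step 1: a greedy selection.} Put $W_{k,n}:=(2^{kd\beta}\omega_k(Q_{k,n}))^q$. Let
\[
\Theta_n:=\{1\}\ \text{ if }r\le q,\qquad\Theta_n:=\{i2^{-nd}:1\le i\le2^{nd}\}\ \text{ if }r>q.
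\]
To each triple $(k,n,\theta)$ with $\theta\in\Theta_n$ we assign the value $V=W_{k,n}\theta^\gamma$. We examine the triples of positive value in an order in which $V/\theta$ is nonincreasing. A triple is accepted if both of the following hold.
\begin{enumerate}
\item[(i)] The numbers $\theta'$ of the previously accepted triples with the same $n$ have sum less than $1$.
\item[(ii)] $V$ is more than twice the value of each previously accepted triple with the same $k$.
\end{enumerate}
Let $Z$ be the set of those $k$ that occur in an accepted triple. For $k\in Z$, let $(k,n_k,\theta_k)$ be the last such triple, and let $V_k$ be its value. Put $V_k:=0$ for $k\notin Z$. Let $s_k:=2V_k$, and let $t_n$ be the total value of the accepted triples with second entry $n$. By (i) and (ii),
\begin{equation}\label{load}
\sum_{k\in Z:\,n_k=n}\theta_k\le2,\qquad\sum_ks_k+\sum_nt_n\le4\sum_kV_k.
\end{equation}
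Moreover, every triple satisfies
\begin{equation}\label{price}
W_{k,n}\theta^\gamma\le\max(s_k,t_n\theta).
\end{equation}
Indeed, if the triple is accepted or violates (ii), then $V\le s_k$. If it violates (i), the previously accepted triples with this $n$ have $V'\ge\theta'V/\theta$ and $\sum\theta'\ge1$, so that $t_n\ge V/\theta$.

\emph{Step 2: the sequences $a$ and $b$.} If $r\le q$ or $s_k\ge t_n$, then \eqref{price} with $\theta=1$ gives $W_{k,n}\le\max(s_k,t_n)$. Now let $r>q$ and $s_k<t_n$. If $s_k\le2^{-nd}t_n$, the choice $\theta=2^{-nd}$ gives $W_{k,n}\le2^{-nd(1-\gamma)}t_n$. Otherwise there is $\theta\in\Theta_n$ with $s_k/t_n\le\theta\le2s_k/t_n$, and this gives $W_{k,n}\le2s_k^{1-\gamma}t_n^\gamma$.

In all cases $a_k:=(2s_k)^{1/q}$ and $b_n:=(2t_n)^{1/q}$ satisfy the required form of \eqref{ab}. In view of \eqref{load}, it remains to show that
\begin{equation}\label{goal}
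\sum_{k\in Z}V_k\lesssim C^q.
\end{equation}

\emph{Step 3: the test sequence.} Let $k\in Z$, and write $n=n_k$ and $Q_k:=Q_{k,n}$. At least $2^{(n-2)d}$ cubes $R\in\D_0$ have their center in $Q_k$, and each of them satisfies $|R\cap Q_k|\ge2^{-d}$. If $n\ge5$, we discard those whose center is at $\ell^\infty$-distance less than $2^{n-5}$ from $x$. At most $2^{(n-4)d}$ cubes are discarded. The remaining family $\mathcal U_k$ has at least $c2^{nd}$ members, where $c:=2^{-2d-1}$. For $n\ge5$ their centers are at distance between $2^{n-5}$ and $2^n$ from $x$. So a given $R$ lies in $\mathcal U_k$ for at most ten different values of $n_k$.

Now fix $n$, and take the indices $k$ with $n_k=n$ one after another. For each of them we choose a subfamily $\mathcal V_k\subset\mathcal U_k$ of $\lceil c\theta_k2^{nd}/2\rceil$ cubes, using only cubes that have so far been chosen at most $4/c$ times for this $n$. This is possible. Indeed, $\theta_k2^{nd}$ is a positive integer, so $\#\mathcal V_k\le\theta_k2^{nd}$. By \eqref{load}, at most $2\cdot2^{nd}$ choices are made in all. Hence at most $c2^{nd}/2$ cubes are ever excluded, and at least $c2^{nd}/2$ cubes of $\mathcal U_k$ are available. In the end each $R\in\D_0$ belongs to $O_d(1)$ of the families $\mathcal V_k$, $k\in Z$.

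If $r\le q$, put $g_k:=\sum_{R\in\mathcal V_k}\chi_R$. If $r>q$, choose in each $R\in\mathcal V_k$ a cube $I_R\in\D_k$ with $|I_R\cap Q_k|\ge2^{-d}|I_R|$, and put
\[
g_k:=2^{kd/q}\sum_{R\in\mathcal V_k}\chi_{I_R}.
\]
In both cases $\int_Rg_k^q=1$ for $R\in\mathcal V_k$, so $\N_0^q[\bg]\lesssim1$. In both cases also $\av{g_k}{r,Q_k}^q\gtrsim2^{kdq\beta}\theta_k^\gamma$. Therefore $(\M_r^{k,\omega}g_k)^q\gtrsim V_k$ on $Q_k$. Since $|Q_k\cap3I_0(x)|\ge1$, inequality \eqref{test} yields \eqref{goal}. This completes the proof of Theorem \ref{thm2}. \qed

\begin{remark}\label{rem:carl}
Let $r<q$, and let $\omega$ be any damping. Then the best constant in \eqref{carl} is comparable to the supremum over $\mu$ of the best constants in \eqref{main}, which are given by Theorem \ref{thm2}. One direction is clear. For the other, the sequence in Step 3 is bounded in $L^\infty(\ell^q)$, so it can be used in \eqref{carl}. This bounds the quantities $\mathcal T$ for all dilates of $\omega$. These in turn control the quantities $\mathcal L$, because a coefficient $\omega_k(Q)$ with $l(Q)>2^{-k}$ occurs in the tail for $\mu=k$.
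\end{remark}

\end{document}
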